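\documentclass[aps,pra,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum state storage with delayed homodyne feedback: the exact limit set by delay time and detection efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how well homodyne-mediated feedback with delay $\tau$ and efficiency $\eta$ can preserve an unknown state of a cavity mode damped at rate $\gamma$. The smallest equivalent input noise is found in closed form. It is reached by a single loop with a scheduled gain, a bounded parametric pump and two squeezing pulses. No adaptive Gaussian protocol does better, even with any number of identical helper cavities. For every delay with $\gamma\tau<\ln 2$, the time for which the noise stays below the no-cloning limit grows as $(1-\eta)^{-1/2}$. For loops that only drive the cavity it grows as $\ln[1/(1-\eta)]$.
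\end{abstract}

\maketitle

\section{Introduction}

The light that leaks out of a cavity carries a record of the noise acting on the mode inside. The feedback theory of Wiseman and Milburn \cite{wis1,wis2,book} describes how a homodyne measurement of this light can be used to undo part of that noise, and Ref.~\cite{goe} applied it to the decoherence of a Schr\"odinger cat state. Giovannetti, Tombesi and Vitali \cite{GTV} then solved the non-Markovian dynamics of such a loop with constant gain, delay $\tau$ and detection efficiency $\eta$. They found that a suitably oriented cat is still protected for delays up to about half its decoherence time.

The subject has since developed in two directions. As regards the delay, Nishio, Kashima and Imura obtained the best stationary quadratic cost for a given linear system \cite{nishio}. Its effect on no-knowledge feedback \cite{szigeti} was computed for a qubit in Ref.~\cite{saiphet}, and deterministic equations for feedback with memory were derived in Refs.~\cite{rosal,sousa}. As regards unknown states, measuring the environment is now an established way of correcting a channel \cite{greg,sabuncu}. Marek and Filip proposed to improve a cavity memory by injecting squeezed light, homodyning the leakage and correcting the released state \cite{marek}. A scheme of this family was recently demonstrated on non-Gaussian states \cite{machinaga}. It is also known that feedback combined with squeezing turns a loss into a nondemolition measurement \cite{wis2,hofmann}, and that squeezing alone slows the decoherence of a cat of known orientation \cite{serafini,jeannic}.

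To our knowledge, however, the best possible performance of a monitored cavity as a memory has not been determined, even for $\tau=0$. The general bounds on Gaussian feedback in Refs.~\cite{wd,sm} concern steady states. The no-go theorems for Gaussian error correction \cite{niset,namiki,vuillot} concern losses that are not monitored.

In this paper we solve this problem for arbitrary delay and efficiency. We use the equivalent input noise ${\cal N}$, in units of the vacuum noise \cite{grangier,gross}. It governs the decoherence of cats of all sizes and orientations, and ${\cal N}=1$ is the no-cloning limit. We prove that the minimum of ${\cal N}$ after a time $t$, over all adaptive Gaussian protocols, is the function $n(t)$ defined by
\begin{equation}
n(t)=e^{\gamma t}-1\quad (t\le\tau),\qquad
\frac{dn}{dt}=\gamma\Big[(1-\eta)\,n+\sqrt{(1-\eta)(1-\eta n^{2})}\Big]\quad (t>\tau),
\label{main}
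\end{equation}
up to the time $t_*$ at which it reaches 1, and by $n=1$ afterwards. Beyond $t_*$ no such protocol can reliably store quantum information, whatever the encoding and decoding. For $\gamma\tau<\ln2$ and $\eta\to1$ we find $\gamma t_*\simeq\arccos(e^{\gamma\tau}-1)/\sqrt{1-\eta}$. This is exponentially longer than the time reachable with the loop of Ref.~\cite{GTV}, or with any other loop that only drives the cavity.

Section II defines the protocols and gives their exact action on a cat state. Section III first optimizes the loop of Ref.~\cite{GTV}, then adds the pump and proves that the result cannot be improved. It ends with the consequences for decoherence and storage times. Two technical points are left to the Appendices.

\section{Gaussian feedback protocols within the input-output formalism}

Consider $m\ge1$ cavity modes, each damped at rate $\gamma$ into a vacuum bath. The state to be stored is placed in the first one, and the others start in the vacuum. We collect the quadratures $x_j=a_j+a_j^\dagger$ and $p_j=i(a_j^\dagger-a_j)$ in a vector $z$. Then $[z_j,z_k]=2i\Omega_{jk}$, where $\Omega$ is the symplectic matrix, and the vacuum covariance is the identity $I$. The running time is $s$ and the retrieval time is $t$. Unless stated otherwise, $\tau>0$ and $0<\eta<1$.

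For any quadratic Hamiltonian, the quantum Langevin equations and the photocurrents take the form \cite{gar,wd,book}
\begin{align}
dz&=A(s)\,z\,ds-\sqrt\gamma\,dW+dz_{\rm fb},\qquad A\Omega+\Omega A^{T}=-\gamma\Omega,
\label{lang}\\
dy&=\sqrt\gamma\,C(s)\,z\,ds+dV .
\label{curr}
\end{align}
Here $dz_{\rm fb}$ is a classical drive, and the symmetrized Ito rules are
\begin{equation}
dW\,dW^{T}=I\,ds,\qquad dV\,dV^{T}=I\,ds,\qquad dV\,dW^{T}=C\,ds .
\label{ito}
\end{equation}
For one cavity and one homodyne detector, $C=\sqrt\eta\,(\cos\varphi,\sin\varphi)$. More generally, a fraction $1-\eta$ of each output is lost, and the rest enters an arbitrary memoryless Gaussian network followed by homodyne detectors. Appendix A shows that in all cases
\begin{equation}
C\,(I\pm i\Omega)\,C^{T}\le\eta I .
\label{constraint}
\end{equation}

A \emph{Gaussian protocol} may use three resources:
\begin{itemize}
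\item[(i)] an arbitrary drive $dz_{\rm fb}$;
\item[(ii)] arbitrary piecewise continuous $A(s)$ and $C(s)$ obeying the conditions above;
\item[(iii)] finitely many instantaneous Gaussian unitaries on the cavities and on fresh Gaussian ancillas, which are then homodyned or discarded.
\end{itemize}
The data available at time $s$ are the photocurrents up to $s-\tau$ and all earlier ancilla outcomes. The drive may be any functional of these data, linear or not. The \emph{settings} (ii) and (iii) may be revised by any rule based on these data, on a finite but arbitrarily fine grid of times. At time $t$ the user receives the first cavity mode and the data $Y$ available at that time.

What is excluded is a non-Gaussian Hamiltonian or measurement during storage, coherent reinjection of the output light, and a lossless quantum memory. We let the ancilla outcomes carry some noise, however small, so that the densities below exist.

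\subsection{The equivalent input noise}

The equations are linear, and the measured quantities commute with one another and with all later cavity operators. Symmetrically ordered averages can therefore be computed by reading Eqs.~(\ref{lang})--(\ref{ito}) as classical equations \cite{wd,book}. Let $z_{\rm in}$ and $z_{\rm out}$ be the quadratures of the first cavity at times $0$ and $t$. The unnormalized state ${\cal E}_Y(\rho)$ delivered with the data $Y$ has the Wigner function
\begin{equation}
\int d^{2}z_{\rm in}\;K(Y,z_{\rm out}|z_{\rm in})\,W_\rho(z_{\rm in}),
\label{wigner}
\end{equation}
where $K$ is the probability density of the classical process.

Suppose first that there is no drive and that the settings are fixed in advance. For given $z_{\rm in}$ the pair $(Y,z_{\rm out})$ is Gaussian. Its mean is linear in $z_{\rm in}$ and its covariance is independent of $z_{\rm in}$. Hence
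\begin{equation}
K(Y,z_{\rm out}|z_{\rm in})=K(Y,z_{\rm out}|0)\,
\exp\Big(b^{T}z_{\rm in}-\tfrac12 z_{\rm in}^{T}Jz_{\rm in}\Big),
\label{kernel}
\end{equation}
where $J\ge0$ is a $2\times2$ matrix and $b$ is linear in $Y$ and $z_{\rm out}$. Since $K$ is normalized for every $z_{\rm in}$, at fixed $z_{\rm in}$ one has
\begin{equation}
\langle b\rangle=Jz_{\rm in},\qquad {\rm Cov}(b)=J .
\label{score}
\end{equation}

A general protocol reduces to this case. The drive adds to $z$ and to the data only terms that can be computed from data already available. Subtracting them relabels the data and shifts $z_{\rm out}$ by a known amount. Next, write $K$ as a product of transition densities between consecutive revisions, integrated over the intermediate values of $z$. For a given $Y$, each factor is the one of the non-adaptive protocol that uses the settings selected by $Y$. Equation~(\ref{kernel}) therefore holds for every protocol. The matrix $J=J_Y$ is that of this non-adaptive protocol, $b$ is affine in $z_{\rm out}$, and $K(Y,z_{\rm out}|0)$ is Gaussian in $z_{\rm out}$.

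By Eq.~(\ref{score}), $J^{-1}b$ equals $z_{\rm in}$ plus a noise of covariance $N=J^{-1}$. We define
\begin{equation}
{\cal N}=\sqrt{\det N}=(\det J)^{-1/2}.
\label{noise}
\end{equation}
For a linear loop whose data are discarded, Eq.~(\ref{kernel}) holds with $Y$ omitted, and $N$ is the usual added noise referred to the input \cite{grangier}. Squeezing the input lowers one eigenvalue of $N$ at the expense of the other, but leaves ${\cal N}$ unchanged. Free decay gives ${\cal N}=e^{\gamma t}-1$.

\subsection{Coherence of a Schr\"odinger cat state}

All interference effects of the state $|\alpha\rangle+|-\alpha\rangle$ come from the operator $|\alpha\rangle\langle-\alpha|$. We measure what is left of it by the trace norm
\begin{equation}
{\cal C}(\alpha)=\int dY\,\big\|{\cal E}_Y(|\alpha\rangle\langle-\alpha|)\big\|_1 ,
\end{equation}
which no later processing can increase.

Let $D(\alpha)$ be the displacement operator. The operator $D(\alpha)\rho D(\alpha)$ has the same trace norm as $\rho$, and its Wigner function is $W_\rho(z)e^{ih^{T}z}$ with $h=2({\rm Im}\,\alpha,-{\rm Re}\,\alpha)^{T}$. We insert $|\alpha\rangle\langle-\alpha|=D(\alpha)|0\rangle\langle0|D(\alpha)$ in Eq.~(\ref{wigner}) and perform the Gaussian integral. The result is the Wigner function of ${\cal E}_Y(|0\rangle\langle0|)$ multiplied by
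\begin{equation}
\exp\Big[ih^{T}(I+J_Y)^{-1}b-\tfrac12h^{T}(I+J_Y)^{-1}h\Big].
\end{equation}
The phase is affine in $z_{\rm out}$. It again amounts to two displacement operators and does not affect the trace norm. Thus, for every Gaussian protocol,
\begin{equation}
{\cal C}(\alpha)=\int dY\,P_0(Y)\,c_Y(\alpha),\qquad
c_Y(\alpha)=\exp\Big[-2|\alpha|^{2}\,\hat h^{T}(I+J_Y)^{-1}\hat h\Big],
\label{cat}
\end{equation}
where $\hat h=h/|h|$ and $P_0$ is the distribution of the data for a vacuum input. If $N={\rm diag}(N_x,N_p)$ and $\alpha$ is imaginary, the exponent is $-2|\alpha|^2N_x/(1+N_x)$. For the loop of Ref.~\cite{GTV}, $N_x/(1+N_x)$ is the fringe visibility function computed there.

\section{Optimal feedback in the presence of a non-zero delay}

It is natural to work backwards from the retrieval time. From now on all coefficients are functions of the remaining time $u=t-s$, and a prime denotes $d/du$. The photocurrent produced at $u<\tau$ arrives too late to be used. We therefore set $\eta_u=0$ for $u<\tau$ and $\eta_u=\eta$ for $u>\tau$.

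\subsection{The optimal gain}

Take one cavity, measure $x$, and feed the delayed photocurrent back to a drive with gain $k$. We also allow a parametric pump $H=i\xi(a^{2}-a^{\dagger2})/2$. Then
\begin{align}
dx&=-(\gamma/2+\xi)\,x\,ds-\sqrt\gamma\,dW_x+\sqrt{\gamma/\eta}\;k\,\Theta(s-\tau)\,dy(s-\tau),
\nonumber\\
dp&=-(\gamma/2-\xi)\,p\,ds-\sqrt\gamma\,dW_p,
\label{loop}\\
dy&=\sqrt{\gamma\eta}\,x\,ds+dV,\qquad dV\,dW_x=\sqrt\eta\,ds ,
\nonumber
\end{align}
where $\Theta$ is the step function. The loop of Ref.~\cite{GTV}, with the drive along the measured quadrature, has $\xi=0$ and constant $k$.

Define $l(u)$ and $\kappa(u)$ by $l(0)=1$ and
\begin{equation}
l'=-(\gamma/2+\xi)\,l+\sqrt{\gamma\eta}\,\kappa,\qquad
\kappa(u)=\sqrt{\gamma/\eta}\;\Theta(u-\tau)\,k(u-\tau)\,l(u-\tau).
\label{adjoint}
\end{equation}
We integrate $d(lx)$ from $s=0$ to $s=t$. The feedback term becomes $\int\kappa\,dy$, and all terms containing $x$ at intermediate times cancel. This leaves
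\begin{equation}
x_{\rm out}=l(t)\,x_{\rm in}+\int\big(\kappa\,dV-\sqrt\gamma\,l\,dW_x\big).
\label{solution}
\end{equation}
Now let $N_x$ and $N_p$ vanish at $u=0$ and obey
\begin{align}
N_x'&=(\gamma+2\xi)N_x+\gamma-\gamma\eta_u(1+N_x)^{2},
\label{nx}\\
N_p'&=(\gamma-2\xi)N_p+\gamma .
\label{np}
\end{align}
These are the backward Riccati equations of Gaussian retrodiction \cite{zhang,lammers}. By Eq.~(\ref{loop}), $N_p(t)$ is the input noise of $p$. The variance of the integral in Eq.~(\ref{solution}) accumulates at the rate
\begin{equation}
\kappa^{2}-2\sqrt{\gamma\eta}\,\kappa l+\gamma l^{2}
=(l^{2}N_x)'+\big[\kappa-\sqrt{\gamma\eta_u}\,(1+N_x)\,l\big]^{2}.
\end{equation}
Hence the input noise of $x$ is at least $N_x(t)$, with equality exactly when the square vanishes. By Eq.~(\ref{adjoint}) this happens for
\begin{equation}
\frac{l'}{l}=-\frac\gamma2-\xi+\gamma\eta_u(1+N_x),\qquad
k(u)=\eta\,\big[1+N_x(u+\tau)\big]\,\frac{l(u+\tau)}{l(u)} .
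\label{gain}
\end{equation}

Without the pump, Eq.~(\ref{nx}) is linear in $1/(1+N_x)$. One finds $N_x=L/(1-L)$, $N_p=e^{\gamma u}-1$ and $l=e^{\gamma u/2}(1-L)$, with
\begin{equation}
L(u)=1-e^{-\gamma u}-\eta_u\big(1-e^{-\gamma(u-\tau)}\big),\qquad
k(u)=\frac{\eta\,e^{\gamma\tau/2}}{1-L(u)} .
\label{passive}
\end{equation}
In particular, a constant gain is never optimal for $t>\tau$. For imaginary $\alpha$, Eq.~(\ref{cat}) gives
\begin{equation}
{\cal C}(\alpha)=e^{-2|\alpha|^{2}L(t)} .
\label{catpassive}
\end{equation}
At $\eta=1$ one has $L=e^{-\gamma t}(e^{\gamma\tau}-1)$ for $t>\tau$, so this coherence eventually returns for any delay. The state as a whole is not preserved, because $p$ decays freely and a cat with real $\alpha$ is not protected at all. In fact ${\cal N}<1$ only if $L(t)<e^{-\gamma t}$. For $\gamma\tau<\ln2$ this means $t<t_0$, where
\begin{equation}
\gamma t_0=\ln\frac{2-\eta e^{\gamma\tau}}{1-\eta}.
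\label{t0}
\end{equation}

No loop that only drives the cavity can improve on Eqs.~(\ref{catpassive}) and (\ref{t0}), even with photon counting or any other detection. The drive displaces the cavity and the outgoing field by amounts known from the data. Such a loop is therefore equivalent to free decay, followed by a measurement of the detected light and a final displacement. Free decay splits the input among three modes: the cavity, with weight $e^{-\gamma t}$; the light detected in time; and the remaining light, with weight $L(t)$. Tracing out the third mode multiplies $|\alpha\rangle\langle-\alpha|$ by the factor (\ref{catpassive}).

Moreover, if $L\ge e^{-\gamma t}$, the third mode can be attenuated to a copy of the first, and the data can be copied too. This is the standard no-cloning argument for a beam splitter \cite{caruso}. As recalled in Appendix B, it implies that the quantum capacity vanishes for $t\ge t_0$.

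\subsection{Feedback assisted by a parametric pump}

Assume $\gamma\tau<\ln2$. For $u>\tau$ we write Eq.~(\ref{main}) as $n'=\gamma f(n)$. Differentiation shows that
\begin{equation}
F(n)=\sqrt{\frac{\eta}{1-\eta}}\,\arcsin(\sqrt\eta\,n)
+\ln\Big[\sqrt{1-\eta n^{2}}+\sqrt{1-\eta}\;n\Big]
\end{equation}
obeys $dF/dn=1/f(n)$. Therefore
\begin{equation}
\gamma(u-\tau)=F\big(n(u)\big)-F(e^{\gamma\tau}-1),
\end{equation}
and $n$ reaches 1 at the time
\begin{equation}
\gamma t_*=\gamma\tau+\sqrt{\frac{\eta}{1-\eta}}\,\arcsin\sqrt\eta
+\ln\big(2\sqrt{1-\eta}\big)-F(e^{\gamma\tau}-1).
\label{tstar}
\end{equation}
For $\tau\le u\le t_*$ we introduce
\begin{equation}
r=\sqrt{\frac{1-\eta}{1-\eta n^{2}}},\qquad q=rn .
\end{equation}
Then $r^{2}=1-\eta+\eta q^{2}$ and $f=(1-\eta)(1+q)/r$, from which
\begin{equation}
r'=\gamma\eta\,q(1+q)\,r,\qquad q'=\gamma(1+q)\,r^{2}.
\label{rq}
\end{equation}

For $\tau<t\le t_*$ the protocol is as follows.
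\begin{enumerate}
\item At $s=0$, apply the squeezing $x\to\sqrt{r(t)}\,x$, $p\to p/\sqrt{r(t)}$.
\item For $0<s<t-\tau$, pump with
\begin{equation}
\xi(u)=\frac{\gamma\eta}{2}\,\big[1+q(u)\big]^{2}.
\label{pump}
\end{equation}
\item At $s=t-\tau$, apply $x\to x/\sqrt{r(\tau)}$, $p\to\sqrt{r(\tau)}\,p$, and switch the pump off.
\item For $\tau<s<t$, feed the delayed photocurrent back with the gain (\ref{gain}).
\end{enumerate}

Going backwards through a pulse $x\to cx$ multiplies $l$ by $c$, divides $N_x$ by $c^{2}$ and multiplies $N_p$ by $c^{2}$. The product $l^{2}N_x$ is continuous, so the analysis of Sec.~III\,A still applies. For $u<\tau$ we have $N_x=N_p=n$ and $l=e^{-\gamma u/2}$. The pulse at $u=\tau$ turns the noises into
\begin{equation}
N_x=q,\qquad N_p=q/r^{2}.
\label{ansatz}
\end{equation}
These relations persist for $\tau<u<t$. Indeed, with Eq.~(\ref{pump}), the right side of Eq.~(\ref{nx}) is
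\[
\gamma(1+q)\big[1-\eta(1-q^{2})\big]=\gamma(1+q)r^{2}=q' .
\]
Equation~(\ref{rq}) also gives
\[
\Big(\ln\frac{q}{r^{2}}\Big)'=\gamma(1+q)\Big(\frac{r^{2}}{q}-2\eta q\Big)
=\gamma-\gamma\eta(1+q)^{2}+\gamma\,\frac{r^{2}}{q},
\]
which is Eq.~(\ref{np}). Finally, the pulse at $s=0$ turns Eq.~(\ref{ansatz}) into $N_x=N_p=n(t)$.

The gain is explicit as well. For $u>\tau$, Eq.~(\ref{gain}) reads $l'/l=-\gamma r^{2}/2=-q'/[2(1+q)]$, so that
\begin{equation}
l(u)=e^{-\gamma\tau/2}\sqrt{\frac{1+q(\tau)}{r(\tau)\,[1+q(u)]}} .
\end{equation}
The corresponding amplitude factor $l_p$ of $p$ obeys $l_p'/l_p=\xi-\gamma/2=l'/l+r'/r$. It equals $rl$ just beyond $u=\tau$, and hence for all $\tau<u<t$. The pulse at $s=0$ makes both factors equal to $\sqrt r\,l$. The complete non-Markovian evolution, with the data discarded, is thus
\begin{equation}
z_{\rm out}=\sqrt G\,(z_{\rm in}+\zeta),\qquad
{\rm Cov}(\zeta)=n(t)\,I,\qquad
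G=e^{-\gamma\tau}\,\frac{f(n(\tau))}{f(n(t))},
\label{channel}
\end{equation}
where the Gaussian noise $\zeta$ is independent of the input. Every initial Wigner function is smoothed isotropically with variance $n(t)$ and rescaled by a known factor.

The resources are finite. Since $0\le q\le1$, the pump satisfies $\gamma\eta/2\le\xi\le2\gamma\eta$. Since $\sqrt{1-\eta}\le r\le1$, each pulse needs at most 5 dB of squeezing for $\eta=0.9$, and at most 10 dB for $\eta=0.99$.

The value $n(t)$ is also attained in the remaining cases. For $t\le\min(\tau,t_*)$ free decay suffices. For $t\ge t_*$ one can heterodyne the input at $s=0$ and keep the outcome, which gives $J=I$. If $\gamma\tau\ge\ln2$, then $\gamma t_*=\ln2$ and these two cases cover all times.

\subsection{Proof of optimality}

We now show that every Gaussian protocol, with any number of cavities, satisfies
\begin{equation}
\det J_Y\le\frac1{n(t)^{2}}\qquad\mbox{for every }Y .
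\label{bound}
\end{equation}
By Sec.~II\,A it is enough to consider fixed settings and no drive. The idea is to follow an arbitrary linear estimator backwards in time, comparing the noise it collects with its commutator.

Let $O$ be a complex linear combination of $z(t)$, of the ancilla outcomes and of the photocurrents. The latter enter as $\int\kappa^\dagger dy$, with $\kappa=0$ for $u<\tau$. Consider the part of $O$ that involves $z(t)$ and the data produced after time $s$. By linearity it equals $\lambda^\dagger z(s)$ plus noise that enters after $s$. Let ${\cal V}$ be the mean squared modulus of this noise, and define
\begin{equation}
\sigma=\lambda^\dagger i\Omega\lambda,\qquad
\Delta(u)={\cal V}(u)-n(u)\,\sigma(u).
\end{equation}
Clearly $\Delta(0)=0$. We prove that $\Delta$ never decreases.

Between instantaneous operations, Eqs.~(\ref{lang})--(\ref{ito}) give
\begin{align}
\lambda'&=A^{T}\lambda+\sqrt\gamma\,C^{T}\kappa,\nonumber\\
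{\cal V}'&=\gamma|\lambda|^{2}-2\sqrt\gamma\,{\rm Re}(\kappa^\dagger C\lambda)+|\kappa|^{2},\\
\sigma'&=-\gamma\sigma+2\sqrt\gamma\,{\rm Re}(\kappa^\dagger C\,i\Omega\lambda).\nonumber
\end{align}
The Hamiltonian has dropped out of the last two equations. With $w=(I+in\Omega)\lambda$, completing the square yields
\begin{equation}
\Delta'=\gamma|\lambda|^{2}+(\gamma n-n')\,\sigma-\gamma|Cw|^{2}+|\kappa-\sqrt\gamma\,Cw|^{2}.
\label{delta1}
\end{equation}
For $u<\tau$ we may set $C=0$, because $\kappa=0$ there.

The matrices $\Pi_\pm=(I\pm i\Omega)/2$ are complementary orthogonal projectors. Setting $v_\pm=|\Pi_+\lambda|\pm|\Pi_-\lambda|$, we have
\[
|\lambda|^{2}=\tfrac12(v_+^{2}+v_-^{2}),\qquad
\sigma=v_+v_-,\qquad
w=(1+n)\Pi_+\lambda+(1-n)\Pi_-\lambda .
\]
The constraint (\ref{constraint}) states that $\|C\Pi_\pm\|^{2}\le\eta_u/2$. Since $0\le n\le1$, the triangle inequality gives
\begin{equation}
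|Cw|^{2}\le\frac{\eta_u}{2}\,(v_++nv_-)^{2}.
\end{equation}
Inserting these relations in Eq.~(\ref{delta1}), we obtain
\begin{equation}
\Delta'\ge\frac\gamma2\Big[(1-\eta_u)v_+^{2}+(1-\eta_un^{2})v_-^{2}\Big]
+\big[\gamma(1-\eta_u)n-n'\big]v_+v_- .
\label{delta2}
\end{equation}
For $u<t_*$, both parts of Eq.~(\ref{main}) can be written as $n'=\gamma[(1-\eta_u)n+\sqrt{(1-\eta_u)(1-\eta_un^2)}]$. The right side of Eq.~(\ref{delta2}) is then a perfect square:
\begin{equation}
\Delta'\ge\frac\gamma2\Big(\sqrt{1-\eta_u}\;v_+-\sqrt{1-\eta_un^{2}}\;v_-\Big)^{2}\ge0 .
\end{equation}
For $u>t_*$ we have $n=1$ and $n'=0$, and the right side equals $\gamma(1-\eta_u)(v_++v_-)^{2}/2\ge0$.

For an instantaneous operation we use the commutator argument familiar from linear amplifiers \cite{caves}. Let $o$ be its outcomes, entering $O$ as $\mu^\dagger o$. As operators,
\[
\lambda_{\rm after}^\dagger z_{\rm after}+\mu^\dagger o=\lambda_{\rm before}^\dagger z_{\rm before}+E,
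\]
where $E$ acts on the fresh ancillas only. The outcomes commute with one another and with $z_{\rm after}$. Taking the commutator of each side with its adjoint, we find $[E,E^\dagger]=2(\sigma_{\rm after}-\sigma_{\rm before})$. Hence ${\cal V}$ increases by
\begin{equation}
\tfrac12\langle EE^\dagger+E^\dagger E\rangle\ge|\sigma_{\rm after}-\sigma_{\rm before}| ,
\end{equation}
where we have taken $\langle E\rangle=0$, since a mean value is part of the drive. Because $n\le1$, $\Delta$ does not decrease. The same step accounts for the initial vacuum of the helper cavities.

We have shown that, whenever $O=\lambda^\dagger z_{\rm in}+{\rm noise}$, the variance of the noise is at least $n(t)\,\lambda^\dagger i\Omega\lambda$. Choose $O=c^\dagger b$, with $c$ any complex vector. By Eq.~(\ref{score}), $\lambda=Jc$ and ${\cal V}=c^\dagger Jc$. A symmetric $2\times2$ matrix obeys $J\Omega J=(\det J)\,\Omega$, so that
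\begin{equation}
J-i\,n(t)\,(\det J)\,\Omega\ge0 .
\end{equation}
Taking the determinant gives $\det J\ge n(t)^{2}(\det J)^{2}$, which proves Eq.~(\ref{bound}). Together with Sec.~III\,B, this shows that the minimum of ${\cal N}$ is exactly $n(t)$.

\subsection{Decoherence and storage times}

By Eqs.~(\ref{cat}) and (\ref{channel}), the optimal protocol gives a cat of \emph{any} orientation the coherence
\begin{equation}
{\cal C}_{\rm opt}=\exp\Big[-2|\alpha|^{2}\frac{n(t)}{1+n(t)}\Big].
\label{catopt}
\end{equation}
For any other protocol, let $j_1$ and $j_2$ be the eigenvalues of $J_Y$, so that
\[
{\rm Tr}\,(I+J_Y)^{-1}=\frac{2+j_1+j_2}{1+j_1+j_2+j_1j_2}.
\]
This decreases with each eigenvalue, so its minimum under Eq.~(\ref{bound}) has $j_1j_2=n^{-2}\ge1$. It is then a non-decreasing function of $j_1+j_2\ge2/n$, and therefore at least $2n/(1+n)$. It follows that
\begin{equation}
c_Y(\alpha)\,c_Y(i\alpha)\le{\cal C}_{\rm opt}^{2}\qquad\mbox{for every }Y .
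\end{equation}
No run of any protocol can exceed Eq.~(\ref{catopt}) for two perpendicular cats at once. If the settings are fixed in advance, $J_Y$ does not depend on $Y$, and the same inequality holds for ${\cal C}$ itself, however nonlinear the drive.

For $\tau\le t\le t_*$, Eq.~(\ref{catopt}) is at most $\exp[-2|\alpha|^{2}(1-e^{-\gamma\tau})]$. The condition $\tau\lesssim(2\gamma|\alpha|^{2})^{-1}$, observed in Ref.~\cite{GTV} for one loop, is thus unavoidable if all orientations are to be protected.

The storage of quantum information tolerates much longer delays. Appendix B proves that $t_*$ is a sharp threshold:
\begin{itemize}
\item For $t\ge t_*$, the output of every Gaussian protocol, data included, can be supplied to two users symmetrically. Suppose a $d$-level system is encoded in any way in any number of independently run memories, and decoded in any way. Its entanglement fidelity obeys
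\begin{equation}
F_e\le\frac{d+1}{2d},
\label{fid}
\end{equation}
and so the quantum capacity $Q$ is zero.
\item For $t<t_*$, the output of the optimal protocol cannot be shared in this way.
\end{itemize}

The capacity is positive over most of this range, in the following quantitative sense. Consider a phase-insensitive Gaussian channel with gain $G$ and added variance $|1-G|(2\bar n+1)$. Its coherent information for thermal inputs of large energy tends to $\log_2(G/|1-G|)-g(\bar n)$, where $g(\bar n)=(\bar n+1)\log_2(\bar n+1)-\bar n\log_2\bar n$ \cite{hw}. This is an achievable rate \cite{dev}. By concavity,
\[
g(\bar n)=\int_{\bar n}^{\bar n+1}\log_2(ex)\,dx\le\log_2\big[e(\bar n+\tfrac12)\big].
\]
In Eq.~(\ref{channel}) the added variance is $Gn(t)$, and therefore
\begin{equation}
Q\ge\log_2\frac{2}{e\,n(t)} .
\end{equation}
For $G=1$ the right side is exactly the limiting coherent information \cite{hw}. Hence, if $e^{\gamma\tau}-1<2/e$, the capacity is positive at least until
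\begin{equation}
\gamma t_Q=\gamma\tau+F(2/e)-F(e^{\gamma\tau}-1).
\label{tq}
\end{equation}

\subsection{The high efficiency limit}

For $\eta\to1$ at fixed $\gamma\tau<\ln2$, Eqs.~(\ref{t0}) and (\ref{tstar}) give
\begin{equation}
\gamma t_0=\ln\frac1{1-\eta}+O(1),\qquad
\gamma t_*=\frac{\arccos(e^{\gamma\tau}-1)}{\sqrt{1-\eta}}+O\Big(\ln\frac1{1-\eta}\Big).
\end{equation}
Thus $\gamma t_*$ is of order $e^{\gamma t_0/2}$, and the delay only changes the prefactor. The time $t_Q$ also grows as $(1-\eta)^{-1/2}$. Table~\ref{tab} compares the three times for the delay $\gamma\tau=0.01$ considered in Ref.~\cite{GTV}.

\begin{table}[h]
\caption{Values of Eqs.~(\ref{t0}), (\ref{tq}) and (\ref{tstar}) for $\gamma\tau=0.01$. Without feedback the no-cloning limit is reached at $\gamma t=0.69$.}
\label{tab}
\begin{tabular}{cccc}
\hline\hline
$\eta$ & $\gamma t_0$ (drive only) & $\gamma t_Q$ ($Q>0$ guaranteed) & $\gamma t_*$ (optimum)\\
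\hline
0.9 & 2.39 & 2.24 & 3.27\\
0.99 & 4.61 & 7.80 & 12.9\\
0.999 & 6.90 & 25.5 & 45.6\\
\hline\hline
\end{tabular}
\end{table}

The square root has a simple origin. For $n\ll1$, and away from the pulses, the settings are $\xi\simeq\gamma\eta/2$ and $k\simeq\eta$. Pump and feedback then cancel the monitored part of the damping and leave a nondemolition measurement of $x$, as in Refs.~\cite{wis2,hofmann}. Noise enters $x$ at the rate $\gamma(1-\eta)$ and $p$ at the rate $\gamma$. The two pulses replace these rates by their geometric mean.

At $\eta=1$ the proof of Sec.~III\,C is unchanged and gives ${\cal N}\ge e^{\gamma\tau}-1$ for all $t\ge\tau$. This value is approached by attenuating the output slightly and using the protocol for $\eta\to1$.

Our results also cover the injection of squeezed light. Suppose the input is a squeezed vacuum with variances $S\ge1$ in $x$ and $1/S$ in $p$, and that the inefficiency occurs after the cavity. Appendix A shows that the optimum is again given by Eq.~(\ref{main}), with $\eta$ replaced by
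\begin{equation}
\eta_S=\frac{\eta S}{\eta S+1-\eta}.
\label{etas}
\end{equation}
The scheme of Ref.~\cite{marek} applies no squeezing to the mode during storage. Its continuous version therefore reaches the no-cloning limit no later than $t_0$ evaluated at $\eta_S$, which grows as $\ln S$. The optimal time grows as $\sqrt S$.

\section{Conclusions}

We have found the least noise with which Gaussian feedback of given delay and efficiency can store an unknown state of a damped cavity mode. It is reached by the loop of Ref.~\cite{GTV}, once the gain is scheduled and a pump and two squeezing pulses are added. Nonlinear processing of the record, adaptive detection, ancillas and helper cavities give no further advantage. The no-cloning time grows as $(1-\eta)^{-1/2}$, and feedback extends it if and only if $\gamma\tau<\ln2$.

The optimal schedule requires the retrieval time to be known in advance. We have not decided whether the quantum capacity stays positive between $t_Q$ and $t_*$. Storage beyond $t_*$ requires one of the resources excluded in Sec.~II, such as a non-Gaussian operation or coherent feedback.

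\appendix

\section{}

Here we derive Eq.~(\ref{constraint}). The quadratures of the fields leaving the cavities are $dZ=\sqrt\gamma\,z\,ds+dW$. After the loss they become $\sqrt\eta\,dZ+\sqrt{1-\eta}\,dW_0$, where $dW_0$ is vacuum noise. Any memoryless Gaussian detection produces currents of the form
\begin{equation}
dy=\eta^{-1/2}\,C\big(\sqrt\eta\,dZ+\sqrt{1-\eta}\,dW_0\big)+dU .
\end{equation}
The term $dU$ comes from the auxiliary inputs of the network, and has symmetrized covariance $\Gamma\,ds$. Normalizing the currents to unit white noise gives Eqs.~(\ref{curr}) and (\ref{ito}), with
\begin{equation}
I=CC^{T}/\eta+\Gamma .
\label{norm}
\end{equation}
The currents commute with one another, so the commutator matrix of $dU$ is $-2iC\Omega C^{T}ds/\eta$. The uncertainty relation then requires
\begin{equation}
\Gamma\ge\pm\, iC\Omega C^{T}/\eta .
\label{unc}
\end{equation}
Equations~(\ref{norm}) and (\ref{unc}) together give Eq.~(\ref{constraint}).

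For a squeezed input, rescale $x\to x/\sqrt S$ and $p\to\sqrt S\,p$ in all cavities and fields. This symplectic transformation preserves the form of Eq.~(\ref{lang}) and the value of $\det J$. It turns $dW$ into vacuum noise, while the covariance of $dW_0$ becomes at least $(I/S)\,ds$. Equation~(\ref{norm}) is therefore replaced by $I\ge CC^{T}/\eta_S+\Gamma$, with $\eta_S$ given by Eq.~(\ref{etas}).

Since $\Gamma\ge0$ and $\eta_S\ge\eta$, Eq.~(\ref{unc}) remains true with $\eta_S$ in place of $\eta$. Hence so do Eq.~(\ref{constraint}) and the proof of Sec.~III\,C. Homodyne detection of $x$ gives exactly $C=\sqrt{\eta_S}\,(1,0)$, so the protocols of Secs.~III\,A and III\,B carry over as well.

\section{}

A state of two systems $R$ and $B$ is 2-extendible if it is the marginal of a state of $RB_1B_2$ that is symmetric under $B_1\leftrightarrow B_2$. We use the following result of Lami, Khatri, Adesso and Wilde (Theorem 2 of Ref.~\cite{lami}, with $k=2$). If $B$ is a single mode, a Gaussian state with covariance matrix $M_{RB}$ is 2-extendible if and only if
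\begin{equation}
M_{RB}\ge i\Omega_R\oplus0_B .
\end{equation}
When $R$ is also a single mode, this is equivalent to $\det M_{R|B}\ge1$. Here the Schur complement $M_{R|B}$ is the covariance of $z_R$ at fixed $z_B$ in the Wigner distribution.

Let the input be half of a two-mode squeezed vacuum with local variance $\nu>1$. In its Wigner distribution $z_{\rm in}$ has covariance $\nu I$, and
\[
z_R=\sqrt{1-\nu^{-2}}\;{\rm diag}(1,-1)\,z_{\rm in}+\zeta_R,\qquad {\rm Cov}(\zeta_R)=I/\nu ,
\]
with $\zeta_R$ independent of $z_{\rm in}$. By Eq.~(\ref{kernel}), the state of $R$ and of the retrieved mode $B$ is Gaussian for every $Y$. At fixed $Y$ and $z_{\rm out}$, the covariance of $z_{\rm in}$ is $(I/\nu+J_Y)^{-1}$. The eigenvalues of $M_{R|B}$ are therefore $(\nu+j_i)/(1+\nu j_i)$, and
\begin{equation}
\det M_{R|B}-1=\frac{(\nu^{2}-1)(1-\det J_Y)}{(1+\nu j_1)(1+\nu j_2)} .
\end{equation}
The conditional state is thus 2-extendible exactly when $\det J_Y\le1$.

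For $t<t_*$ the optimal protocol has $\det J=n(t)^{-2}>1$ even with the data discarded, so its output is not 2-extendible. For $t\ge t_*$, Eq.~(\ref{bound}) provides an extension for every $Y$. We give a copy of $Y$ to both users and average over $Y$. This extends the complete output, and tensor products of such extensions do the same for independently run memories.

It remains to derive Eq.~(\ref{fid}), by a standard argument. Take a pure state of a $d$-level reference and of the inputs, with finitely many photons. Up to normalization, it is obtained from the two-mode squeezed vacua by a bounded operator that acts on the modes $R$ alone. This operator commutes with the storage, so the final state is 2-extendible. It remains so when both users apply the same decoding.

Let $\Phi_1$ and $\Phi_2$ project on the maximally entangled state of the reference with the first and with the second decoded copy. From $\Phi_1\Phi_2\Phi_1=\Phi_1/d^{2}$ it follows that $\|\Phi_1+\Phi_2\|=1+1/d$. Hence
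\begin{equation}
2F_e=\langle\Phi_1+\Phi_2\rangle\le1+\frac1d .
\end{equation}
By linearity and continuity this holds for all encoded states. For $d\ge2$ the fidelity never exceeds $3/4$, however many memories are used, and so $Q=0$.

\end{document}
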